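\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\uS{\underline{S}}
\def\qed{\hfill \ensuremath{\Box}}

\begin{document}

\title{Near-minimal-time bioremediation of water resources\\ with unknown hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polluted lake is treated by pumping its water through a side bioreactor. Minimal-time strategies are known when the lake consists of one or two well-mixed zones. We consider arbitrary networks of compartments, and show that one strategy is nearly optimal in all of them: run the pump at full capacity, feed the reactor with the feedback designed for a perfectly mixed lake, and send the remaining water through a bypass. It uses one sensor and no hydrodynamic information. When transport is driven by the pump, its treatment time is within an explicit factor of the minimal time, equal to $5$ for linear growth. With natural mixing, which includes advection--diffusion models, and an arbitrarily small margin on the target, the factor for the Monod law is of order $\ln\ln(S_0/\uS)$, where $S_0$ and $\uS$ are the initial and target concentrations. No positive pumping schedule fixed in advance achieves a smaller order. The main tool is an inequality showing that no modulation of an incompressible flow flushes a diffusing substance much faster than the steady flow of maximal amplitude.
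\end{abstract}

\section{Introduction}

A lake or an aquifer can be decontaminated without adding micro-organisms to it, by circulating its water through a bioreactor and a settler. A large flow rate treats much water poorly, and a small one treats little water well. Gajardo, Harmand, Ram\'irez and Rapaport \cite{GHRR} formulated this trade-off as a minimal-time problem. They found the optimal feedback for a perfectly mixed resource, and showed that the optimal control is already quite different for two compartments in series.

Later work has solved other small models. The homogeneous feedback remains optimal when a dead zone is added \cite{GRRR}. Two patches with two pumps are treated in \cite{RRR16}. In \cite{RRR19} a recirculation flow is a second control, and the optimal strategy ends with a phase in which the reactor is bypassed. For realistic hydrodynamics, the approach has been to fit a small model to simulations and to evaluate its feedback numerically \cite{BRR,survey}. To our knowledge, no strategy has been proved to come close to the minimal time in a general resource. Such a guarantee is what an operator needs, since the currents and dead zones of a real lake are seldom known.

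We give such a guarantee. In the spirit of competitive analysis (see \cite{CEFRW} for its use in control), a strategy that ignores the hydrodynamics is compared with the best control of an operator who knows everything.
\begin{itemize}
\item[-] When all transport is caused by the pump, the loss is a constant factor, whatever the network (Theorem \ref{thm1}).
\item[-] With natural mixing, the loss for Monod kinetics is doubly logarithmic in the required reduction of the pollution (Theorem \ref{thm2}). This also holds for advection--diffusion equations (Proposition \ref{prop-pde}), and the order is sharp (Proposition \ref{prop-sharp}).
\item[-] Both results tolerate errors on the growth function and on the measurement, a question left open in \cite{GHRR}.
\end{itemize}
The second result rests on a flushing inequality (Lemma \ref{lem-flush}). Its closest relatives concern the principal eigenvalue, which is monotone in the amplitude of a steady incompressible flow \cite{LL}, and long-time averages of heat transport \cite{DT}. We need a finite-time statement, for time-dependent amplitudes, that is uniform over all geometries. Stirring does not improve every quantity of this kind: it can increase the maximal expected exit time \cite{INRZ}.

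The resource consists of finitely many compartments of volumes $V_i$, with $V=\sum_iV_i$ and concentrations $S_i$. The pump has flow rate $P$. It draws a fraction $a_i$ of its water from compartment $i$ and returns a fraction $b_i$ to it, at concentration $z$. It induces a flow $P\ell_{ij}$ from $j$ to $i$. Natural mixing exchanges water between $i$ and $j$ at rate $d_{ij}=d_{ji}$. All coefficients are non-negative, $\sum_ia_i=\sum_ib_i=1$, and volumes are conserved: $b_i+\sum_j\ell_{ij}=a_i+\sum_j\ell_{ji}$. Thus
\begin{equation}\label{lake}
V_i\dot S_i=\sum_jd_{ij}(S_j-S_i)+P\Big(\sum_j\ell_{ij}(S_j-S_i)+b_i(z-S_i)\Big),\qquad S_i(0)=S_0 .
\end{equation}
The pumped water has concentration $y=\sum_ia_iS_i$. A part $Q$ of the flow goes through the reactor, of volume $V_r$, and the rest through a bypass. As in \cite{GHRR}, the reactor is a chemostat at quasi-steady state \cite{SW}, with output concentration $S_r$:
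\begin{equation}\label{reactor}
Q=V_r\mu(S_r),\qquad Pz=(P-Q)y+QS_r .
\end{equation}
We set $z=y$ when $P=0$. A measurable control $(P,S_r)$ is {\em admissible} if $0\le S_r\le y$ and $Q\le P\le\bar P$.\\

\noindent{\bf Assumption A1.}\\
a. The growth function $\mu$ is continuous, strictly increasing and concave, with $\mu(0)=0$.\\
b. The capacity of the pump satisfies $\bar P\ge V_r\mu(S_0)$.\\

This assumption is in force throughout. The controls of \cite{GHRR} are admissible, with $P=Q$. We write $\langle f,g\rangle=V^{-1}\sum_iV_if_ig_i$ and $\|\cdot\|_p$ for the associated norms. Products, quotients and inequalities between vectors are componentwise. Equation (\ref{lake}) reads
\[
\dot S=AS+PL(S-z\one),
\]
where $A$ and $L$ have non-negative off-diagonal entries, $A^*=A$, $A\one=0$, $(L\one)_i=-b_i/V_i$ and $(L^*\one)_i=-a_i/V_i$. Concentrations stay in $(0,S_0]$, and the mean $m=\langle\one,S\rangle$ satisfies $V\dot m=-Q(y-S_r)$.\\

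\noindent{\bf Problem:} For $0<\uS<S_0$, let $T^\star(\uS)$ be the infimum of the times at which an admissible control achieves $m\le\uS$. We look for a strategy that does not depend on the volumes $V_i$ or on $a,b,d,\ell$, and whose treatment time is comparable to $T^\star$ in every resource. Section \ref{sec-strategy} defines it. Sections \ref{sec-pump}--\ref{sec-pde} bound its treatment time, Section \ref{sec-sharp} examines the sharpness of the bounds, and Section \ref{sec-disc} draws practical conclusions.

\section{The feedback strategy}\label{sec-strategy}

The optimal feedback of \cite{GHRR} for a perfectly mixed resource is
\begin{equation}\label{feedback}
Q^{opt}(y)=V_r\mu(S_r^{opt}(y)),\qquad S_r^{opt}(y)=\mathop{\rm argmax}_{0\le s\le y}\ \mu(s)(y-s).
\end{equation}
We shall use the following comparison principle \cite{Smith}. If $Pz$ is prescribed as a non-decreasing Lipschitz function of $y$, possibly depending on time, then (\ref{lake}) is cooperative. A subsolution then stays below any supersolution that starts above it.

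\begin{proposition}\label{prop-given}
Among all admissible controls with a given pumping schedule $P(\cdot)$, the feedback $Q=\min(P,Q^{opt}(y))$ minimizes every $S_i(t)$.
\end{proposition}

{\em Proof.} The function $s\mapsto\mu(s)(y-s)$ is strictly concave on $[0,y]$. Hence this feedback gives
\[
Pz=\min\big\{(P-V_r\mu(s))\,y+V_r\mu(s)s\ :\ 0\le s\le S_0,\ V_r\mu(s)\le P\big\},
\]
which is non-decreasing and Lipschitz in $y$. Any other control gives a supersolution.\qed\\

For an active zone and a dead zone, this is the result of \cite{GRRR}. In general it shows that the difficulty lies in the choice of $P(\cdot)$. We take the simplest one, and allow the reactor to be run imperfectly. For $\beta\in(0,1]$, an admissible control is called {\em $\beta$-efficient} if at almost every time
\begin{equation}\label{efficient}
P=\bar P\qquad\mbox{and}\qquad Q(y-S_r)\ \ge\ r(y):=\frac\beta4\,V_r\,\mu(y)\,y .
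\end{equation}

\begin{remark}\label{rem-robust}
By concavity, $\mu(\lambda y)\ge\lambda\mu(y)$ for $\lambda\in[0,1]$. So, with $P=\bar P$, the rule $S_r=y/2$ and the feedback (\ref{feedback}) are both $1$-efficient. Any rule that keeps $S_r/y$ in $[\lambda,1-\lambda]$ is $4\lambda(1-\lambda)$-efficient. Any flow rate between $\beta V_r\mu(y/2)$ and $V_r\mu(y/2)$ is $\beta$-efficient.
\end{remark}

\begin{lemma}\label{lem-ref}
The system (\ref{lake}) with $P=\bar P$ and $z=y-r(y)/\bar P$ is cooperative. Its solution $F(t)$ is non-increasing in time and lies above every $\beta$-efficient trajectory.
\end{lemma}

{\em Proof.} By concavity of $\mu$, the slopes of $r$ on $[0,S_0]$ lie in $[0,V_r\mu(S_0)/2]$. Hence $z$ is a non-decreasing Lipschitz function of $y$, with $0\le z\le y$. A $\beta$-efficient trajectory is a subsolution. The system is autonomous and $F(h)\le F(0)$ for $h\ge0$, so $F(t+h)\le F(t)$.\qed

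\section{The pump-driven case}\label{sec-pump}

Here $d=0$ and the flows $\ell_{ij}$ are arbitrary. This covers both models of \cite{GHRR}, as well as parallel channels, short circuits and eddies driven by the pump.

\begin{theorem}\label{thm1}
Assume $d=0$ and $\omega:=\mu'(0)S_0/\mu(S_0)<\infty$. Let $S(\cdot)$ be any admissible trajectory and $\hat S(\cdot)$ a $\beta$-efficient one. Then, for all $T>0$ and $p\in[1,\infty]$,
\[
\|\hat S(t)\|_p\le\|S(T)\|_p\qquad\mbox{for all } t\ge\Big(1+\frac{4\omega}{\beta}\Big)T .
\]
\end{theorem}

One has $\omega=1$ for linear growth and $\omega=1+S_0/K$ for the Monod law $\mu(s)=\mu_{\max}s/(K+s)$. The case $p=1$ is our target, and $p=\infty$ is the target of \cite{GHRR}.\\

{\em Proof.} We build a supersolution for $F$ by averaging shifts of $S$ harmonically. Take the pumped volume $v=\int_0^tP$ as the variable, and let $v_T\le\bar PT$ be its value at time $T$. Since nothing moves when $P=0$, one has $S(t)=c(v)$ with $c'=L(c-z\one)$. By (\ref{reactor}) and convexity of $s\mapsto1/s$, where $Q>0$,
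\[
0\le\frac1z-\frac1y\le\frac{Q}{PS_r}\le\frac{V_r\mu'(0)}{P},
\]
while $z=y$ where $Q=0$. Extend $c$ by $S_0\one$ for $v<0$, and by the dynamics with $z=y$ for $v>v_T$. Then
\begin{equation}\label{budget}
\int_\R\Big(\frac1z-\frac1y\Big)dv\le V_r\mu'(0)T .
\end{equation}
For $v\ge v_T$ the dynamics is linear and positive, and preserves constants and the mean. Hence $\|c(v)\|_p\le\|S(T)\|_p$ for these $v$.

Put $\Delta=4\omega\bar PT/\beta$. For a positive function $\varphi$, let $E[\varphi](v)$ be its average over $[v-\Delta,v]$, and $H[\varphi]=1/E[1/\varphi]$ its harmonic mean. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
H[\psi]^2\,E[\varphi/\psi^2]\ge H[\varphi],\qquad\mbox{with equality for }\varphi=\psi .
\end{equation}
Let $h_i=H[c_i]$, so that $h_i'=h_i^2E[c_i'/c_i^2]$. Applying (\ref{CS}) with $\psi=c_i$, and $\varphi=c_j$ or $z$, we get
\[
h'\ge L(h-H[z]\one).
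\]
Applying it with $\psi=y$ and $\varphi=c_i$, and summing with weights $a_i$, we get $H[y]\ge\hat y:=\sum_ia_ih_i$. By (\ref{budget}),
\[
\frac1{H[z]}\le\frac1{\hat y}+\lambda,\qquad\mbox{where}\quad \lambda=\frac{V_r\mu'(0)T}{\Delta}=\frac{\beta V_r\mu(S_0)}{4\bar PS_0}.
\]
Since $\hat y\le S_0$ and $\mu$ is concave, $H[z]\ge\hat y-\lambda\hat y^2\ge\hat y-r(\hat y)/\bar P$. So $t\mapsto h(\bar Pt)$ is a supersolution of the system of Lemma \ref{lem-ref}, starting at $S_0\one$. Therefore
\[
\hat S(t)\le F(t)\le h(\bar Pt)\le E[c](\bar Pt).
\]
When $\bar Pt\ge v_T+\Delta$, the last term is an average of vectors of norm at most $\|S(T)\|_p$.\qed

\section{Consideration of natural mixing}\label{sec-mix}

When $d\ne0$, slowing the pump changes the balance between advection and mixing, and the previous argument fails. We first study the linear problem in which the returned water is perfectly clean. Let
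\[
G=A+\bar PL,\qquad W(t)=\langle\one,e^{tG}\one\rangle .
\]
Thus $W(t)$ is the fraction of the initial water that has not passed through the pump after a time $t$ at full capacity. Since $G\one\le0$ and $G^*\one\le0$, the non-negative matrices $e^{tG}$ are contractions for every norm $\|\cdot\|_p$, and $W$ is non-increasing.

\begin{lemma}\label{lem-flush}
Let $P:[0,T]\to[0,\bar P]$ be measurable, and let $\dot c=(A+P(t)L)c$ with $c(0)=\one$. Assume that $\langle\one,c(T)\rangle\le\varepsilon\le1$. For every real $n>1$, with $p=2n$ and $1/p+1/p'=1$,
\begin{equation}\label{pp}
\|e^{nTG}\|_{p\to p'}\le\varepsilon^{1-1/n}.
\end{equation}
Consequently, for every real $n>1$ and every integer $k\ge0$,
\begin{equation}\label{W}
W(nT)\le\varepsilon^{1-1/n},\qquad W\big((4k+2)T\big)\le\varepsilon^{1-3^{-k}/2}.
\end{equation}
\end{lemma}

The proof uses two classical ingredients: identity (\ref{GRE}) is a form of the general relative entropy identity \cite{MMP}, and (\ref{DV}) is the Donsker--Varadhan inequality \cite{DV}. They are combined here with a change of time and an average over its starting point.\\

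{\em Proof.} Let $\tau=nT$. Take positive solutions of $f'=Gf$ and $g'=-G^*g$ on $[0,\tau]$, with $\|f(0)\|_p=\|g(\tau)\|_p=1$. The number $Z=\langle f(s),g(s)\rangle$ does not depend on $s$. As $e^{\tau G}$ is non-negative, (\ref{pp}) will follow from $Z\le\varepsilon^{1-2/p}$. Define
\[
\rho=\frac{fg}{Z},\qquad U=-\langle\rho,\ln f\rangle,\qquad \tilde U=-\langle\rho,\ln g\rangle,\qquad
\mathcal D=\frac1V\sum_{i<j}d_{ij}\big(\sqrt{\rho_i}-\sqrt{\rho_j}\big)^2,
\]
and put $X=U(0)+\tilde U(\tau)$ and $Y=U(\tau)+\tilde U(0)$. Since $\langle\one,\rho\rangle=1$, Jensen's inequality gives
\begin{equation}\label{Gibbs}
\langle\rho,\ln(h/\rho)\rangle\le\ln\langle\one,h\rangle\qquad\mbox{for every } h>0 .
\end{equation}
Use it with $h=f(0)^p$ at $s=0$ and with $h=g(\tau)^p$ at $s=\tau$. Adding the two inequalities yields
\begin{equation}\label{ends}
Y-X\le(p-2)X-2\ln Z .
\end{equation}

{\em Step 1: entropy production.} Let $\chi(\xi)=\xi-1-\ln\xi\ge0$. For a fixed vector $h>0$, and $x=h/f$,
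\begin{equation}\label{GRE}
\frac{d}{ds}\langle\rho,\ln x\rangle+\Big\langle\rho,\frac{Gh}{h}\Big\rangle
=\frac1{ZV}\sum_{i\ne j}(d_{ij}+\bar P\ell_{ij})\,g_if_j\,\chi(x_j/x_i).
\end{equation}
Indeed, the left side equals $Z^{-1}\langle g,\ (Gf)\ln x-Gf-G(f\ln x)+G(fx)/x\rangle$, and the $i$-th component of the second vector is $\sum_jG_{ij}f_j\chi(x_j/x_i)$. Taking $h=\one$, and then exchanging the roles of $f$ and $g$, we obtain
\[
U'\ge\frac1{ZV}\sum_{i\ne j}d_{ij}\,g_if_j\,\chi(f_i/f_j)\ge0,\qquad
-\tilde U'\ge\frac1{ZV}\sum_{i\ne j}d_{ij}\,f_ig_j\,\chi(g_i/g_j)\ge0 .
\]
Fix a pair $i<j$, and put $\alpha=g_if_j/Z$ and $\alpha'=g_jf_i/Z$, so that $\alpha\alpha'=\rho_i\rho_j$. The four terms of this pair add up to $d_{ij}/V$ times
\[
2(\rho_i+\rho_j-\alpha-\alpha')+(\alpha-\alpha')\ln(\alpha/\alpha').
\]
Since $(\alpha-\alpha')\ln(\alpha/\alpha')\ge2(\sqrt\alpha-\sqrt{\alpha'})^2$, this is at least $2(\sqrt{\rho_i}-\sqrt{\rho_j})^2$. Hence
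\begin{equation}\label{fisher}
2\int_0^\tau\mathcal D(s)\,ds\le Y-X .
\end{equation}

{\em Step 2: change of time.} For every $h>0$, the symmetry of $d$ gives
\begin{equation}\label{DV}
\Big\langle\rho,\frac{Ah}{h}\Big\rangle=\frac1V\sum_{i<j}d_{ij}\Big(\rho_i\frac{h_j}{h_i}+\rho_j\frac{h_i}{h_j}-\rho_i-\rho_j\Big)\ge-\mathcal D .
\end{equation}
Let $\theta=P/\bar P\in[0,1]$, so that $\dot c=\theta Gc+(1-\theta)Ac$. For $\sigma\in[0,\tau-T]$, put $s(t)=\sigma+\int_0^t\theta$. By (\ref{GRE}) and (\ref{DV}),
\[
\frac d{dt}\Big\langle\rho(s(t)),\ln\frac{c(t)}{f(s(t))}\Big\rangle\ge(1-\theta)\Big\langle\rho,\frac{Ac}{c}\Big\rangle\ge-\mathcal D(s(t)).
\]
At $t=0$ the bracket equals $U(\sigma)$. At $t=T$, by (\ref{Gibbs}) with $h=c(T)$, it is at most $\ln\varepsilon-\tilde U(s(T))-\ln Z$. Since $U$ is non-decreasing and $\tilde U$ is non-increasing,
\[
\ln\varepsilon\ge X+\ln Z-\int_0^T\mathcal D(s(t))\,dt .
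\]
Average over $\sigma$. By Fubini's theorem and (\ref{fisher}), the average of the last integral is at most
\[
\frac{T}{\tau-T}\int_0^\tau\mathcal D\le\frac{Y-X}{p-2}.
\]
With (\ref{ends}), the term $X$ cancels and $\ln\varepsilon\ge\frac p{p-2}\ln Z$. This proves (\ref{pp}), and the first inequality in (\ref{W}).

{\em Step 3: interpolation.} Say that $(u,u')$ is a step if $e^{2TG}$ has norm at most $\varepsilon^{u'-u}$ from $L^{1/u}$ to $L^{1/u'}$. The pairs $(0,0)$ and $(1,1)$ are steps, and so is $(\frac14,\frac34)$, by (\ref{pp}) with $n=2$. By the Riesz--Thorin theorem, $(u,3u)$ and $(1-3u,1-u)$ are steps for $0\le u\le\frac14$. Thus $2k+1$ steps lead from $3^{-k}/4$ to $1-3^{-k}/4$, and the second inequality in (\ref{W}) follows.\qed\\

The kinetics give a second limit on any control.

\begin{lemma}\label{lem-kin}
If an admissible control achieves $m(T)\le(1-\eta)\uS$, then $V_r\mu(\uS)\,T\ge\eta V$.
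\end{lemma}

{\em Proof.} Let $\psi(s)=\min(s,\uS)$. By concavity of $\psi$, conservation of volumes and (\ref{reactor}),
\[
\frac d{dt}\sum_iV_i\psi(S_i)\ge P\Big(\psi(z)-\sum_ia_i\psi(S_i)\Big)\ge P\big(\psi(z)-\psi(y)\big)\ge Q\big(\psi(S_r)-\psi(y)\big).
\]
The last term vanishes if $S_r\ge\uS$, and is at least $-V_r\mu(\uS)\uS$ otherwise. The sum decreases by at least $\eta V\uS$ over $[0,T]$.\qed\\

For $0<x<S_0$, we define
\[
\Lambda(x)=\int_x^{S_0}\frac{ds}{s\,\big(1+\ln(\mu(s)/\mu(x))\big)} .
\]
By concavity,
\begin{equation}\label{Lam}
\ln\big(1+\ln(S_0/x)\big)\le\Lambda(x)\le\ln(S_0/x),
\end{equation}
with equality on the left for linear growth. For the Monod law, $\mu(s)/\mu(x)\ge s/(2x)$ when $x\le s\le K$, and therefore
\begin{equation}\label{monod}
\Lambda(x)\le\max\big(0,\ln(S_0/K)\big)+4\ln\big(1+\ln(S_0/x)\big).
\end{equation}

\begin{theorem}\label{thm2}
In every resource (\ref{lake}), for all $\uS\in(0,S_0)$ and $\eta\in(0,\frac12]$, every $\beta$-efficient control achieves $m\le\uS$ no later than
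\[
\frac{500}{\beta\eta^2}\ \Lambda\Big(\frac{\eta\uS}4\Big)\ T^\star\big((1-\eta)\uS\big).
\]
\end{theorem}

{\em Proof.} Let $T$ be a time at which some admissible control achieves $m(T)\le(1-\eta)\uS$. Put
\[
\varepsilon=\frac{(1-\eta)\uS}{S_0},\quad x=\frac{\eta\uS}4,\quad\Lambda=\Lambda(x),\quad n=\frac{44}{\beta\eta^2},\quad\tau=nT,\quad w=\varepsilon^{1-1/n}.
\]
Since $z\ge0$, the trajectory of that control lies above $S_0c$, with $c$ as in Lemma \ref{lem-flush}. So (\ref{W}) holds, and in particular $W(\tau)\le w$. Lemma \ref{lem-kin} and the inequality $\mu(\uS)\le4\mu(x)/\eta$ give
\begin{equation}\label{rate}
\frac{\tau\,r(s)}V\ge e\,s\,\frac{\mu(s)}{\mu(x)}\qquad(0\le s\le S_0).
\end{equation}

By Lemma \ref{lem-ref} it suffices to study $F$, to which $m,y,z$ now refer. The functions $m$ and $y$ are non-increasing, and $V\dot m=-r(y)$. For $0\le t_1\le t_2\le t$,
\begin{equation}\label{layers}
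m(t)\le(S_0-y(t_1))\,W(t-t_1)+y(t_1)\,W(t-t_2)+y(t_2).
\end{equation}
Indeed, $z$ is bounded by $(S_0-y(t_1))1_{[0,t_1]}+y(t_1)1_{[0,t_2]}+y(t_2)$. Moreover the linear system (\ref{lake}), with $P=\bar P$, initial state $\one$ and input $z=1_{[0,t_i]}$, has state $e^{(t-t_i)G}\one$ at time $t$.

{\em Step 1: a descent property.} Let $J=\lfloor\Lambda/\ln2\rfloor+1$ and $B\ge0$. We claim that
\begin{equation}\label{descent}
m(t+\tau)\le B+y(t)\ \mbox{ for all } t\ge t_0\qquad\Longrightarrow\qquad m(t_0+2J\tau)\le B+x .
\end{equation}
Put $u_j=m(t_0+2j\tau)-B\le S_0$, and suppose that $u_J>x$. For $j<J$, the hypothesis gives $y\ge u_{j+1}$ up to time $t_0+(2j+1)\tau$. Hence $u_j\ge u_j-u_{j+1}\ge\tau r(u_{j+1})/V$. By (\ref{rate}),
\[
\ln(u_j/u_{j+1})\ge h_j:=1+\ln\big(\mu(u_{j+1})/\mu(x)\big).
\]
For $s=u_{j+1}e^\xi$ with $\xi\ge0$, concavity gives $1+\ln(\mu(s)/\mu(x))\le h_j+\xi$. So the interval $[u_{j+1},u_j]$ contributes at least $\int_0^{h_j}d\xi/(h_j+\xi)=\ln2$ to $\Lambda$. This gives $\Lambda\ge J\ln2$, a contradiction.

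{\em Step 2: a first reduction.} By (\ref{layers}) with $t_1=t_2$, one has $m(t+\tau)\le S_0w+y(t)$ for all $t\ge0$. Since $x\le S_0\varepsilon\le S_0w$, (\ref{descent}) gives $m(2J\tau)\le2S_0w$. Let $t_1=(2J+1)\tau$. Then $\tau r(y(t_1))\le Vm(2J\tau)$. By (\ref{rate}), either $y(t_1)<x$ or $y(t_1)\le m(2J\tau)$. In both cases
\[
y(t_1)\le2S_0w .
\]

{\em Step 3: reaching the target.} Let $k=\lceil\Lambda+\ln(2/\eta)\rceil$ and $t_0=t_1+(4k+2)T$. By (\ref{Lam}), $\ln(1/\varepsilon)\le e^\Lambda$. So (\ref{W}) gives
\[
W(t_0-t_1)\le\varepsilon e^{\eta/4}\le(1+\eta/2)\varepsilon .
\]
For $t\ge t_0$, inequality (\ref{layers}) now yields
\[
m(t+\tau)\le(1+\eta/2)S_0\varepsilon+2S_0w(w-\varepsilon)+y(t).
\]
The first term is at most $(1-\eta/2)\uS$. With $\xi=\varepsilon^{1/n}$, the second is
\[
2S_0\varepsilon\,\xi^{n-2}(1-\xi)\le\frac{2\uS}{n-1}\le\frac{\eta\uS}4 .
\]
Thus (\ref{descent}) applies with $B=\uS-x$, and $m\le\uS$ at time $(4J+1)\tau+(4k+2)T$.

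Finally, $S_0/x\ge8$ and (\ref{Lam}) give $\Lambda>1.12$. Hence $4J+1\le11\Lambda$ and $4k+2\le5\Lambda/\eta^2$, so this time is at most $500\Lambda T/(\beta\eta^2)$. Take the infimum over $T$.\qed

\section{Consideration of a distributed model}\label{sec-pde}

Let the resource occupy a bounded Lipschitz domain $\Omega$ of volume $V$. Let $a,b\ge0$ be bounded densities of integral one, describing the intake and the outlet. The pump induces the velocity $P\mathbf u$, where $\mathbf u$ is bounded, ${\rm div}\,\mathbf u=b-a$, and the normal component of $\mathbf u$ vanishes on $\partial\Omega$. We consider
\begin{equation}\label{pde}
\partial_tS={\rm div}(D\nabla S)+P\big(-\mathbf u\cdot\nabla S+b\,(z-S)\big),\qquad y=\int_\Omega aS,\qquad S(0)=S_0,
\end{equation}
with no-flux boundary condition and with (\ref{reactor}). The matrix field $D$ is bounded, with uniformly positive definite symmetric part. We write $|\xi|_D^2=D\xi\cdot\xi$, and take $\kappa\ge1$ such that
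\[
(D\xi\cdot\zeta)^2\le\kappa\,|\xi|_D^2\,|\zeta|_D^2\qquad\mbox{for all }\xi,\zeta .
\]
For any symmetric diffusion, $\kappa=1$. A skew-symmetric part represents a steady natural current. In the plane, a diffusivity $\nu$ and a stream function $\Psi$ vanishing on the shore give $\kappa=1+\|\Psi/\nu\|_\infty^2$.

\begin{proposition}\label{prop-pde}
Theorem \ref{thm2} holds for (\ref{pde}), with $500$ replaced by $500\kappa$.
\end{proposition}

{\em Proof.} Put $\langle f,g\rangle=V^{-1}\int_\Omega fg$, $Af={\rm div}(D\nabla f)$ and $Lf=-\mathbf u\cdot\nabla f-bf$. Then $L\one=-b$ and $L^*\one=-a$. We work with weak solutions in $L^2(H^1)\cap H^1((H^1)')$. The comparison principles follow by testing with positive parts and using Gronwall's lemma. Lemma \ref{lem-ref} is then unchanged, and so is Lemma \ref{lem-kin}, with sums replaced by integrals.

In Lemma \ref{lem-flush}, take $\tau=n\kappa T$. By density, we may take $f(0)$ and $g(\tau)$ between two positive constants. The same then holds for $f$, $g$ and $c$ on the whole time interval, so the chain rule applies. The expression differentiated in (\ref{GRE}) receives no contribution from $L$, and the right side of (\ref{GRE}) becomes $\langle\rho,|\nabla\ln x|_D^2\rangle$. Define $\mathcal D=\frac14\langle\rho,|\nabla\ln\rho|_D^2\rangle$. Then
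\[
U'\ge\langle\rho,|\nabla\ln f|_D^2\rangle,\qquad-\tilde U'\ge\langle\rho,|\nabla\ln g|_D^2\rangle,
\]
and (\ref{fisher}) follows from $\nabla\ln\rho=\nabla\ln f+\nabla\ln g$. In place of (\ref{DV}), one has
\[
\Big\langle\rho,\frac{Ah}h\Big\rangle=\big\langle\rho,\ |\nabla\ln h|_D^2-D\nabla\ln h\cdot\nabla\ln\rho\big\rangle\ge-\kappa\mathcal D .
\]
By Fubini's theorem, $f(s(\cdot))$ and $g(s(\cdot))$ belong to the above class of functions for almost every $\sigma$, which justifies the change of time. Since $\kappa T/(\tau-T)\le1/(n-1)$, Lemma \ref{lem-flush} holds with $\kappa T$ in place of $T$ in its conclusions. The proof of Theorem \ref{thm2} then applies with the same replacement.\qed

\section{Sharpness of the bounds}\label{sec-sharp}

The double logarithm cannot be removed, even by choosing another positive pumping schedule.

\begin{proposition}\label{prop-sharp}
Fix $\mu$, $V_r$, $\bar P$ and any measurable schedule $P:\R_+\to(0,\bar P]$. If $\uS/S_0$ is smaller than an absolute constant, there is a resource (\ref{lake}) with $T^\star(\uS/2)<\infty$ in which every admissible control with this schedule needs a time at least
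\[
\frac1{50}\,\ln\ln(S_0/\uS)\ T^\star(\uS/2)
\]
to achieve $m\le\uS$.
\end{proposition}

{\em Proof.} The resource consists of a basin and of $n$ rings, which touch each other along narrow windows. At one particular speed of rotation, a particle entering a window is very likely to cross all the remaining rings at once. At high speed it has to cross them one at a time.

{\em Construction.} Choose units so that $V=16S_0/\uS$, and let $n$ be the largest integer with $9^{n+1}\le V$. Ring $k$, for $1\le k\le n$, has $M>2n+1$ cells $(k,j)$, $j\in\mathbb Z/M\mathbb Z$, each of volume $3^k/M$. The rings have total volume $V_R=(3^{n+1}-3)/2$. The basin has volume $V_b=V-V_R\ge V_R(V_R+2)$, and contains both the intake and the outlet. Put
\[
\delta=S_0/V_b,\qquad T_1=\frac{V_b\ln V}{V_r\mu(\delta)} .
\]
The flow coefficient $\ell$ from $(k,j-1)$ to $(k,j)$ is $3^k/(P_0T_1)$, where $P_0\in(0,\bar P]$. For $|j|\le k$, the mixing coefficient $d$ between $(k,j)$ and $(k+1,j)$ is $6\cdot3^k/T_1$, where $(n+1,j)$ stands for the basin. All other coefficients vanish. We shall choose $M$ large, and then $P_0$ small.

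Let $c$ denote the solution on the rings that starts from $\one$ when the basin is held at zero. We measure its time in units of $T_1$.

{\em Rotation at the speed $P_0$.} For $P=P_0$, the value $c_{k,j}(t)$ is the survival probability of a Markov chain started at $(k,j)$ and killed in the basin. Its jumps are $j\to j-1$ at rate $M$, $k\to k+1$ at rate $6M$ if $|j|\le k$, and $k\to k-1$ at rate $2M$ if $k\ge2$ and $|j|\le k-1$.

Started in ring $k$ outside the window $\{|j|\le k\}$, the chain enters the window at $(k,k)$. Inside, $2^{-(j+k)}$ is a supermartingale, because $1+6(\frac12-1)+2=0$. It equals $2$ if the chain leaves the window alive, which therefore has probability at most $4^{-k}$. The issue is settled after at most $M+2n+1$ jumps of $j$, hence before time $2$ with probability tending to one as $M\to\infty$. The volume of the windows tends to zero, and $\sum_{k=1}^n3^k4^{-k}<3$. We can thus fix $M$ so that the total mass of $c(2)$ is at most $3$.

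{\em A fast control.} Let $\mathcal M=Vm$ be the mass of pollutant. Suppose that we apply $S_r=\delta$ and $P=Q$ for a time $T_1$, and that the mass in the rings stays below some $R$ meanwhile. Then $\dot{\mathcal M}\le-(Q/V_b)(\mathcal M-R-S_0)$, so $\mathcal M\le R+2S_0$ at the end.

Apply this control first, with $R=S_0V_R$. From then on, the concentration in the basin is at most $S_0(V_R+2)/V_b\le S_0/V_R$. Next apply $P=P_0$ and $Q=0$ for a time $2T_1$. Counting time from the start of this stage, the concentrations in the rings are at most $S_0c+S_0/V_R$. The mass of $c$ never increases, so the mass in the rings is at most $4S_0$ from the end of this stage on. Finally repeat the first control, with $R=4S_0$. All concentrations stay above $\delta$, so these controls are admissible. We reach $\mathcal M\le6S_0<V\uS/2$. Hence $T^\star(\uS/2)\le4T_1$, whatever $P_0$ is.

{\em The prescribed schedule.} Any control with the schedule $P(\cdot)$ has $S\ge S_0c$ on the rings. Let $\Pi$ denote averaging over each ring. The rotation commutes with $\Pi$, vanishes on its range, and is strictly dissipative on its kernel. So, with constants $C,\lambda>0$ independent of $P_0$,
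\[
\|c(t)-\Pi c(t)\|_2\le C\int_0^t\exp\Big(-\frac\lambda{P_0}\int_s^tP(T_1s')\,ds'\Big)ds\longrightarrow0\qquad\mbox{as } P_0\to0 .
\]
Therefore the ring averages converge to the solution of
\[
\dot{\bar c}_k=6(2k+1)(\bar c_{k+1}-\bar c_k)+2(2k-1)1_{k\ge2}(\bar c_{k-1}-\bar c_k),\qquad\bar c_k(0)=1,\qquad\bar c_{n+1}=0 .
\]
The function $1-(2k+1)e^{12t}/(2n+3)$ is a subsolution. Hence $\bar c_4\ge\frac12$ at $t=\frac1{12}\ln(n/9)$. For small $P_0$, ring $4$ then still holds a mass larger than $40S_0>V\uS$. The ratio of the two times is at least $\frac1{48}\ln(n/9)$, and $n\sim\log_9(S_0/\uS)$.\qed

\begin{remark}\label{rem-margin}
The margin $\eta$ in Theorem \ref{thm2} is necessary. Fix a threshold $\uS'<S_0$. Add to the above resource, with $\uS<\uS'$, an isolated compartment of volume $V(\uS'-\uS)/(S_0-\uS')$. The target $\uS'$ in the new resource is equivalent to the target $\uS$ in the old one. Letting $\uS\to0$ shows that no bound in terms of $T^\star(\uS')$ holds uniformly over all resources.
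\end{remark}

\begin{remark}\label{rem-plug}
Consider $N$ equal compartments in series. For large $N$, a single pass with $P=Q$ and $S_r$ slightly below $\uS$ reaches the target in a time close to $V/(V_r\mu(\uS))$. For fixed $N$ and $\bar P\to\infty$, full pumping makes the resource homogeneous, and feedback (\ref{feedback}) takes a time tending to $V\int_{\uS}^{S_0}ds/\gamma(s)$, where $\gamma(s)=Q^{opt}(s)(s-S_r^{opt}(s))$. For linear growth the ratio is $4(1-\uS/S_0)$, so the factor $5$ in Theorem \ref{thm1} cannot be lowered below $4$. For the Monod law with $\uS=K<S_0$, the ratio to $T^\star(\uS/2)$ is at least $\frac13\ln(S_0/K)$ in the limit. So the first term of (\ref{monod}) is also needed.
\end{remark}

\begin{remark}\label{rem-bypass}
Without the bypass, feedback (\ref{feedback}) has no such guarantee. Take linear growth, $\uS=S_0/4$, two compartments of volume $V/2$, $a=b=(1,0)$, $d=0$ and $\ell_{12}=\ell_{21}=\delta$. With $P=Q=Q^{opt}(y)$, after a volume $v$ has been pumped, $S_1\le S_0(2\delta+e^{-v/V})$ and $S_2\ge S_0e^{-2\delta v/V}$. A volume of order at least $1/\delta$ must thus be pumped at a rate $O(\delta)$, which takes a time of order at least $\delta^{-2}$. The constant control $S_r=S_0/8$, $P=Q$ takes a time $O(\delta^{-1})$.
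\end{remark}

\section{Discussion}\label{sec-disc}

The results suggest the following rules for the operator of such a plant.\\
1. The pump and the reactor should be decoupled by a bypass. Once they are, the homogeneous feedback is exactly the best way to run the reactor (Proposition \ref{prop-given}), and full capacity is nearly the best way to run the pump.\\
2. One sensor at the intake is enough, and the growth function need not be identified precisely. Regulating the output of the reactor at about half of its input costs only a constant factor (Remark \ref{rem-robust}).\\
3. The gain that a hydrodynamic study could bring is bounded in advance. When transport is driven by the pump and $K=S_0$, as in the simulations of \cite{GHRR}, it is at most a factor $9$.\\
4. The washout curve $W$ at full capacity certifies what no strategy can do. By Lemma \ref{lem-flush}, every admissible control in (\ref{lake}) satisfies $m(T)\ge S_0W(nT)^{n/(n-1)}$ for all $n>1$.

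The constant $500$ has not been optimized, and Theorem \ref{thm2} should be read as a statement about orders of magnitude. Our bounds assume a uniform initial concentration, a reactor at quasi-steady state, and an induced flow proportional to $P$. With natural mixing, they concern the mean concentration only. We do not know the best constant between $4$ and $5$ in the linear pump-driven case, nor whether adapting $P$ to the measurements can remove the double logarithm.

\end{document}
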